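\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\vtet}{v_{\textup{tet}}}
\newcommand{\UT}{\mathrm{T^1}S_{\textup{mod}}}
\newcommand{\lgn}{\lceil\log_2 n\rceil}
\renewcommand{\setminus}{{\smallsetminus}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Modular links: Stable leaves and upper volume bounds]{Modular links:\\ Stable leaves and upper volume bounds}
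\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2023, Hui and Rodr\'{\i}guez Migueles bounded the volume of every modular link complement by a quadratic polynomial in the braid index $n$. We give a short proof of their theorem. We slide each link component inside its weak stable leaf, drill out some circles, and count the tetrahedra in an explicit ideal decomposition. No template or link diagram is needed. The count is of order $n\log n$, so the quadratic growth rate is not sharp.
\end{abstract}

\maketitle

\section{Introduction}

In 2006, Ghys~\cite{Ghys} identified the periodic orbits of the geodesic flow on the modular surface $S_{\textup{mod}}$ with the Lorenz knots studied by Birman and Williams~\cite{BW}. A nonempty finite union $L$ of these orbits is called a \emph{modular link}. Its complement in the unit tangent bundle $\UT$ is a hyperbolic manifold of finite volume~\cite{FH}, and one would like to estimate this volume from the code words of $L$.

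Bergeron, Pinsky, and Silberman~\cite{BPS} gave an upper bound involving the periods of the words and the logarithms of their exponents. Rodr\'{\i}guez Migueles~\cite{RM} found families with a bound that is linear in the period alone. Hui and Rodr\'{\i}guez Migueles~\cite{HR} then removed the exponents for all modular links, with the bound $12\vtet(n^2+3n+2)$, where $n$ is the sum of the periods and $\vtet\approx 1.01494$ is the volume of a regular ideal tetrahedron. The purpose of this paper is to give a simpler proof of their theorem. The proof also yields a smaller bound.

\begin{named}{Theorem~\ref{Thm:Main}}
Let $L$ be a modular link whose word periods add up to $n$. Then
\[
\Vol(\UT\setminus L)\;\leq\; \vtet\bigl(8n\lgn+28n\bigr)\;<\;12\vtet(n^2+3n+2).
\]
\end{named}

\begin{remark}
The number $n$ is also known as the trip number of $L$. By work of Franks and Williams~\cite{FW}, it is the braid index of the associated Lorenz link in $\mathbb{S}^3$.
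\end{remark}

The proof in~\cite{HR} sorts the strands of $L$ on the Lorenz template into bunches and draws a parent link. It recovers $L$ from the parent link by annular Dehn fillings and further twists, counts the crossings of a projection, and applies a volume estimate of Cremaschi and Rodr\'{\i}guez Migueles~\cite{CR}. Recently, de Paiva, Hui, and Rodr\'{\i}guez Migueles~\cite{dPHR} extended this method to Lorenz-like templates, again with a quadratic bound.

We work directly in the upper half-plane. Different components of $L$ lie in different weak stable leaves of the geodesic flow, so each can be moved freely in its own leaf, and there is no need to sort strands or to record crossings. We use this freedom to turn each power of a letter in a code word into a single arc in the cusp. The cusp is the product of an annulus and a circle, and after a change of circle coordinate the arcs are horizontal. Each arc then costs two tetrahedra for every triangle that it crosses in a triangulation of the base. The rest of the manifold costs $16n$ tetrahedra. The only tool used to estimate volume is the straightening of simplices.

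\subsection{Background: Modular links and code words}\label{Sec:Background}

Let $\Gamma=\mathrm{PSL}(2,\ZZ)$, so that $S_{\textup{mod}}=\HH^2/\Gamma$. We record a unit tangent vector of $\HH^2$ by its base point $\tau$ and the point $\xi\in\partial\HH^2=\RR\cup\{\infty\}$ towards which it points. Thus
\[
M:=\UT=(\HH^2\times\partial\HH^2)/\Gamma,
\]
where the action is diagonal and free. The image of $\HH^2\times\{\xi\}$ in $M$ is a \emph{weak stable leaf}. Consider the elements
\[
x(\tau)=\tau+1,\qquad s(\tau)=-1/\tau,\qquad y=sx^{-1}s
\]
of $\Gamma$. Periodic orbits correspond to conjugacy classes of primitive hyperbolic elements, and every such class contains an element
\[
g=x^{k_1}y^{l_1}\cdots x^{k_m}y^{l_m},\qquad m,k_j,l_j\geq 1,
\]
unique up to cyclic permutation (see~\cite{Series} or \cite[Section~2]{RM}). This is the \emph{code word} of the orbit, $m$ is its \emph{period}, and the $k_j$ and $l_j$ are its \emph{exponents}. If $\xi$ is the attracting fixed point of $g$, then $\xi$ is irrational, its stabiliser in $\Gamma$ is $\langle g\rangle$, and the orbit is the image of $(\text{axis of }g)\times\{\xi\}$.

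\subsection{Organisation}
Section~\ref{Sec:Preliminaries} recalls how tetrahedra bound volume and cuts $M$ into standard pieces. Section~\ref{Sec:Position} moves $L$ into a good position relative to these pieces. The theorem is proved in Section~\ref{Sec:Bound} and compared with other estimates in Section~\ref{Sec:Discussion}.

\subsection{Acknowledgements}
Several ideas below come from earlier work. Moving periodic orbits in the stable direction underlies the templates of~\cite{BW, Ghys}. Drilling circles to make a bound independent of the exponents is done in~\cite{BPS} for the words $x^ky^l$, and more generally in~\cite{RM, HR}. Counting tetrahedra in a circle bundle with some fibres removed is the approach of~\cite{CR}, and modular link complements are triangulated in a different way in~\cite{BPS}. The balanced triangulation in Lemma~\ref{Lem:Horizontal} is a standard device in computational geometry~\cite{CEG}.

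\section{Preliminaries}\label{Sec:Preliminaries}

\subsection{Counting tetrahedra}

\begin{definition}
An \emph{ideal polyhedron} is a closed $3$-ball with a finite cell structure on its boundary and with the vertices removed. We call it a \emph{pillow} if it has three vertices. We call it a \emph{tetrahedron} if it becomes the usual ideal tetrahedron when each bigon face is collapsed to an edge.
\end{definition}

The following lemma is Thurston's straightening argument~\cite[Chapter~6]{Thurston}. We include a proof to show that pillows and bigons do no harm.

\begin{lemma}\label{Lem:Straighten}
Let $W$ be an orientable hyperbolic $3$-manifold of finite volume and let $J$ be a link in $W$. If $W\setminus J$ decomposes into $t$ tetrahedra and finitely many pillows, glued along faces, then $\Vol(W)\leq t\,\vtet$.
\end{lemma}

\begin{proof}
Truncate the polyhedra. The rest of $W$ consists of solid tori around $J$ and cusp neighbourhoods. Triangulate the truncated polyhedra and the solid tori compatibly and simplicially, cone each cusp torus to an ideal vertex, and lift to $\HH^3$. Straightening has degree one, so $\Vol(W)$ is the sum, over one lift of each $3$-simplex, of the signed volume of the geodesic simplex with the same vertices. This sum does not change when an orbit of finite vertices is moved equivariantly in $\HH^3\cup\partial\HH^3$, because the signed volume of the cone on a $2$-cycle does not depend on the apex.

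The stabiliser of each lifted solid torus or cusp neighbourhood fixes a point of $\partial\HH^3$. Move all its vertices to that point, equivariantly. This assigns a point to each ideal vertex of each lifted polyhedron. Every other vertex of the triangulation is interior to an edge, a face or a polyhedron of the decomposition; move it to the point assigned to one of the ideal vertices of that cell. Now all simplices outside the $t$ tetrahedra are degenerate. By the oriented form of Sperner's lemma, the signed volumes inside one tetrahedron add up to that of a single geodesic ideal simplex, which is at most $\vtet$.
\end{proof}

\subsection{Three pieces of the unit tangent bundle}

Let $B$ be the horoball $\{\operatorname{Im}\tau\geq 2\}$, and let $\sigma$ be the geodesic segment from $2i$ to $i/2$, which joins $B$ to $sB$. The $\Gamma$-translates of $B$ are disjoint horoballs, and the translates of $\sigma$ are the edges of the Farey tessellation, truncated at these horoballs. What remains of each Farey triangle is a hexagon. Up to the action of $\Gamma$ there is one horoball, one segment and one hexagon $H$, with stabilisers $\langle x\rangle$, $\langle s\rangle$ and $\ZZ/3$. They give three pieces of $M$:
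\begin{itemize}
\item the \emph{cusp} $C=(B\times\partial\HH^2)/\langle x\rangle$;
\item the M\"obius band $\Sigma=(\sigma\times\partial\HH^2)/\langle s\rangle$, which is fibred by the images of the segments $\sigma\times\{\xi\}$, called \emph{rungs};
\item the solid torus $V=(H\times\partial\HH^2)/(\ZZ/3)$, obtained by cutting $M\setminus\operatorname{int}C$ along $\Sigma$.
\end{itemize}
The torus $\partial V$ consists of $\partial C$, cut along $\partial\Sigma$, and an annulus that covers $\Sigma$ twice.

On $C$ we use the coordinates
\[
q=\xi-\operatorname{Re}\tau,\qquad h=\operatorname{Im}\tau,\qquad u=\operatorname{Re}\tau \bmod 1.
\]
They identify $C$ with $A\times\RR/\ZZ$, where $A$ is the annulus $(\RR\cup\{\infty\})\times[2,\infty)$ with coordinates $(q,h)$. The curve $\partial\Sigma$ is $\{h=2,\ u=0\}$. For $\xi\in\RR$, we call the image of $B\times\{\xi\}$ in $C$ a \emph{sheet}. It is given by the equation
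\[
u+q\equiv\xi \pmod 1,
\]
and it projects homeomorphically onto $\RR\times[2,\infty)\subset A$. Different sheets are disjoint.

\section{A new position for modular links}\label{Sec:Position}

From now on, $L$ is a modular link whose word periods add up to $n$.

\begin{proposition}\label{Prop:Position}
The link $L$ is isotopic in $M$ to a union of $2n$ rungs and $2n$ arcs, where the arcs are properly embedded in $C$ and lie in $2n$ different sheets.
\end{proposition}

\begin{proof}
Take a component of $L$, with $g$, $m$ and $\xi$ as in Section~\ref{Sec:Background}. Since the stabiliser of $\xi$ is $\langle g\rangle$, the annulus $(\HH^2\times\{\xi\})/\langle g\rangle$ injects into $M$, with the component as its core. Different components give disjoint annuli, because the orbit $\Gamma\xi$ determines the conjugacy class of $g$. Any two essential simple closed curves in an annulus are isotopic within a compact subannulus. So we may replace each component by any essential simple closed curve in its annulus, without changing the isotopy class of $L$.

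Write $g=x^{e_1}s\,x^{e_2}s\cdots x^{e_{2m}}s$, where $(e_1,\ldots,e_{2m})=(k_1,-l_1,\ldots,k_m,-l_m)$. Extend $(e_j)$ periodically to all $j\in\ZZ$, and define $g_j$ by $g_0=1$ and $g_j=g_{j-1}x^{e_j}s$. Then $g_{j+2m}=g\,g_j$, and the segment $g_j\sigma$ joins $g_{j-1}B$ to $g_jB$. The horoballs $g_jB$ are all different. Indeed, the signs of the $e_j$ alternate, so for $j<j'$ the point
\[
g_j^{-1}g_{j'}(\infty)=x^{e_{j+1}}s\cdots x^{e_{j'}}s(\infty)=\pm\bigl[\,|e_{j+1}|;|e_{j+2}|,\ldots,|e_{j'}|\,\bigr]
\]
is, up to sign, a continued fraction with positive entries, and is not $\infty$.

Join the ends of $g_j\sigma$ and $g_{j+1}\sigma$ by a properly embedded arc in $g_jB$, choosing these arcs $g$-equivariantly. The segments and arcs form an embedded $g$-invariant line in $\HH^2$. Its image in the annulus is an essential simple closed curve made of $2m$ rungs and $2m$ arcs, each arc lying in a sheet.

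Arcs from different components lie in different sheets, since their annuli are disjoint. If $g_jB\times\{\xi\}$ and $g_{j'}B\times\{\xi\}$ give the same sheet, then an element of $\Gamma$ fixing $\xi$ takes $g_jB$ to $g_{j'}B$. This element is a power of $g$, so $j\equiv j'\pmod{2m}$. Hence all $2n$ sheets are different.
\end{proof}

\section{An upper volume bound from an ideal decomposition}\label{Sec:Bound}

Put $L$ in the position given by Proposition~\ref{Prop:Position}. The endpoints of the arcs are $4n$ different points of $\partial\Sigma$, with real $q$-coordinates $q_1<\cdots<q_{4n}$. Choose $v_r\in(q_r,q_{r+1})$ for $0<r<4n$, and put $v_0=v_{4n}=\infty$.

Let $P$ be the annulus $A$ with the $4n$ points $(v_r,2)$ removed. Its boundary consists of $4n$ open intervals, the \emph{sides} of $P$, and the $r^{\textup{th}}$ side contains $(q_r,2)$. Let $J$ be the link formed by the core of $V$ and the $4n$ circles of $C$ that lie over the removed points. Then $J$ is disjoint from $L$, and $C\setminus J=P\times\RR/\ZZ$.

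\begin{lemma}\label{Lem:Horizontal}
After an isotopy of the arcs that fixes their endpoints, there are an ideal triangulation of $P$ and a new circle coordinate $\omega$ on $P\times\RR/\ZZ$ such that:
\begin{enumerate}
\item the projection of each arc to $P$ meets at most $2\lgn+3$ triangles, each in one segment joining two different edges;
\item $\omega$ is constant on each arc, with different values on different arcs;
\item $\omega$ is constant on the part of $\partial\Sigma$ over each side of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cutting $P$ along $\{q=\infty\}$ gives an ideal polygon with vertices $v_0,\ldots,v_{4n}$ and one more vertex at $h=\infty$. Cut off this last vertex by the edge $v_0v_{4n}$. Then bisect repeatedly: below each edge $v_rv_{r'}$ with $r'-r\geq2$, place the triangle with third vertex $v_{\lfloor (r+r')/2\rfloor}$ (Figure~\ref{Fig:Prism}, left). At most $\lceil\log_2 4n\rceil$ triangles lie between any side and the edge $v_0v_{4n}$. So the path in the dual tree between two sides passes through at most $2\lceil\log_2 4n\rceil-1=2\lgn+3$ triangles. Move each arc within its own sheet until its projection follows such a path. This gives~(1).

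Define $F=q$ on the projections of the arcs, and $F=q_r$ on the $r^{\textup{th}}$ side of $P$. These rules agree where both apply, and the sides are disjoint and closed in $P$. So $F$ is continuous on a closed subset of $P$, and it extends to a continuous function $F\colon P\to\RR$. Put
\[
\omega=u+F(q,h) \bmod 1.
\]
On an arc, $\omega=u+q$ is the constant that labels its sheet, which gives~(2). On $\partial\Sigma$ we have $u=0$, which gives~(3).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.62]
\draw (0,4.6)--(0,0)--(8,0)--(8,4.6);
\foreach \p/\rad in {0/4,0/2,4/2,0/1,2/1,4/1,6/1} {\draw (\p,0) arc (180:0:\rad);}
\draw[blue,very thick] (4.5,0) arc (180:0:1.5);
\foreach \p in {0,...,8} {
  \draw[fill=white] (\p,0) circle (0.1);
  \node[below] at (\p,-0.1) {\scriptsize $v_{\p}$};
}
\begin{scope}[xshift=11.5cm]
\draw (0,0)--(4,0);
\draw (0,2.6)--(4,2.6)--(2,4.2)--cycle;
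\draw[dashed] (0,0)--(2,1.6)--(4,0);
\draw[gray,line width=2pt] (0,0)--(0,2.6);
\draw[gray,line width=2pt] (4,0)--(4,2.6);
\draw[gray,line width=2pt,dashed] (2,1.6)--(2,4.2);
\draw[blue,very thick] (1,3.4)--(3,3.4);
\node[above] at (2,4.2) {$a$};
\node[left] at (0,1.3) {$b$};
\node[right] at (4,1.3) {$c$};
\node[blue,right] at (3,3.6) {$\ell$};
\end{scope}
\end{tikzpicture}
\caption{Left: The triangulation of $P$ for $n=2$, with the projection of one arc. Right: A prism with a segment $\ell$ of $L$ on its top. The four thick segments are removed and become ideal vertices.}
\label{Fig:Prism}
\end{figure}

\begin{proposition}\label{Prop:Decomposition}
The manifold $M\setminus(L\cup J)$ decomposes into finitely many pillows and at most $8n\lgn+28n$ tetrahedra.
\end{proposition}

\begin{proof}
\textbf{The cusp.} Cut $P\times\RR/\ZZ$ along the annuli over the edges of the triangulation, and along $4n$ levels of $\omega$: the $2n$ levels that contain the arcs, and one level in each gap between them. The pieces are prisms over ideal triangles. A prism that misses $L$ is a pillow. Any other prism meets $L$ in exactly one segment $\ell$, which lies on its top or its bottom and becomes a fourth ideal vertex (Figure~\ref{Fig:Prism}, right). If the triangle is $abc$ and $\ell$ cuts off the corner $a$, then the faces are the triangles $abc$, $ab\ell$, $ac\ell$, $bc\ell$ and the bigons $a\ell$, $bc$. So this prism is a tetrahedron. Each segment $\ell$ lies on two prisms. By Lemma~\ref{Lem:Horizontal}(1), the number of tetrahedra in $C$ is therefore at most
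\[
2\cdot 2n\cdot\bigl(2\lgn+3\bigr)=8n\lgn+12n.
\]

The annulus over each of the $4n$ sides of $P$ is punctured once by $L$. In this annulus, the two faces next to the puncture are triangles and the others are bigons. Hence $\partial C$ is tiled by $8n$ triangles and some bigons. By Lemma~\ref{Lem:Horizontal}(3), the curve $\partial\Sigma$ crosses each annulus along the two edges at the puncture.

\smallskip
\textbf{The M\"obius band.} The rungs of $L$ cut $\Sigma$ into $2n$ rectangles. Each has two sides on $L$ and two sides on $\partial\Sigma$, and each of the latter meets $J$ exactly once. With $L\cup J$ removed, a rectangle is thus an ideal quadrilateral, bounded by four of the edges just described. Adding diagonals tiles $\Sigma$ by $4n$ triangles.

\smallskip
\textbf{The solid torus.} The torus $\partial V$ is now tiled by $8n+2\cdot4n=16n$ triangles and some bigons. The complement of the core of $V$ is $\partial V\times[0,\infty)$. Cut it into the pieces $f\times[0,\infty)$, one for each closed face $f$ of $\partial V$, and remove $L\cup J$. Each piece is an ideal polyhedron whose vertices are those of $f$ and one more at the core. Besides $f$, it has a triangle over each edge of $f$, and bigons over the arcs of $L\cup J$ in $\partial f$, subdivided to match the neighbouring pieces. It is a tetrahedron if $f$ is a triangle, and a pillow if $f$ is a bigon. So $V$ contributes $16n$ tetrahedra, and the total is at most $8n\lgn+28n$.
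\end{proof}

\begin{theorem}\label{Thm:Main}
Let $L$ be a modular link whose word periods add up to $n$. Then
\[
\Vol(\UT\setminus L)\;\leq\; \vtet\bigl(8n\lgn+28n\bigr)\;<\;12\vtet(n^2+3n+2).
\]
\end{theorem}

\begin{proof}
The first inequality is Lemma~\ref{Lem:Straighten}, applied to $W=M\setminus L$ and the decomposition of Proposition~\ref{Prop:Decomposition}. The second holds because $\lgn\leq n$.
\end{proof}

By~\cite{Ghys}, the manifold $M$ is the trefoil complement, and filling in the trefoil turns $L$ into the Lorenz link with the same code words. Hyperbolic volume does not increase under Dehn filling~\cite[Section~6.5]{Thurston}, so we also obtain the following.

\begin{corollary}\label{Cor:Lorenz}
Let $L\subset\mathbb{S}^3$ be a hyperbolic Lorenz link of braid index $n$, each of whose code words contains both letters. Then
\[
\Vol(\mathbb{S}^3\setminus L)\leq \vtet\bigl(8n\lgn+28n\bigr).
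\]
\end{corollary}

\section{Further discussion}\label{Sec:Discussion}

\subsection{Comparison with earlier bounds}
The $q$-coordinates of the two ends of an arc differ by the corresponding exponent. Large exponents therefore make the function $F$ jump by large amounts across the points $v_r$. These jumps are twists about the circles of $J$, which the count of tetrahedra does not see. They play the role of the annular Dehn fillings in~\cite{HR}, but their slopes never have to be computed.

The bound of~\cite{BPS} is a constant multiple of $n+\sum\log k_j+\sum\log l_j$. It is linear in $n$ for bounded exponents, and is then smaller than ours for large $n$. It is $O(n\log n)$ when the exponents are bounded by a fixed power of $n$. Theorem~\ref{Thm:Main} shows that this last estimate holds with no condition on the exponents. In particular, no family of modular links has volumes growing quadratically in the braid index, which answers a question raised in~\cite[Section~7.3]{HR}.

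\subsection{Further questions}
There are modular knots of arbitrarily large period $n$ whose complements have volume at least $\vtet\, n/12$; see~\cite{RM, HIR}. This leaves a gap of a factor of order $\log n$. We do not know whether the logarithm in Theorem~\ref{Thm:Main} is necessary. Words whose exponents form random permutations of $1,\ldots,n$ would be a natural test case.

\end{document}
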